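\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}

\title[Products vanishing to infinite order]{Products of linear fractions vanishing to infinite order at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hirsch's result that holomorphic functions on a half plane can be smooth up to the boundary and vanish to infinite order on a Cantor set of any dimension $0<s\le1$, either without interior zeros or with zeros accumulating at every point of that set. Both kinds of examples come from one product of linear fractions, and one estimate proves their smoothness. We also indicate the consequences for minimal surfaces, $Q$-valued functions and unique continuation.
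\end{abstract}
\maketitle

\section*{Introduction}

Inside its domain, a non-constant holomorphic function has isolated zeros of finite order. This fact is the model for many results on unique continuation and on the branch points of minimal surfaces. At the boundary it fails, even for functions that are smooth there. J.~Hirsch \cite{Hirsch} used this failure to produce area minimizing currents and Dirichlet minimizing $Q$-valued functions whose singularities accumulate on large boundary sets.

His examples rest on the following result, the main result of \cite{Hirsch}. We write $\C_+=\{z\in\C\colon\Re z>0\}$, and $\h^s$ denotes the unnormalised Hausdorff measure.

\begin{lemma}\label{lem:main}
For every $0<s\le1$ there are
\begin{itemize}
\item[(i)] a compact, nowhere dense Cantor set $E_s\subset[0,1]$, with $\h^s(E_s)=1$ for $s<1$ and $\dim_\h E_1=1$;
\item[(ii)] holomorphic functions $F$ and $G\not\equiv0$ on $\C_+$ such that $f=e^{-F}$ and $g=Ge^{-F}$ extend to $C^\infty$ functions on $\overline{\C_+}$. At each point of $-iE_s$ both extensions vanish to infinite order, and each such point is the limit of a sequence of zeros of $g$ in $\C_+$.
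\end{itemize}
\end{lemma}

The purpose of this note is a simpler proof. We keep Hirsch's sets, and his plan of attaching a building block to the left endpoint of every interval in their construction. For an endpoint $y$ of generation $k$, where the intervals have length $\ell_k$, our block is
\[
\frac{z+iy-t\ell_k}{z+iy+k\ell_k},\qquad t\in\{0,1\}.
\]
The product of all blocks is $f$ for $t=0$, and $G$ for $t=1$. Each block has modulus at most $1$ on $\overline{\C_+}$. At points within distance $\ell_n$ of $-iE_s$, each generation $k\le n$ has a block of modulus at most $8/k$. So the product is at most $8^n/n!$, which beats every power of $\ell_n$. Up to a constant this bound persists on small discs, and Cauchy's inequality then controls all derivatives.

In \cite{Hirsch}, $F$ is a series of fractional powers and $G$ is a product of cosines of logarithms. The two are estimated separately, with a further case distinction between $s<1$ and $s=1$. Functions like $f$ also have an older history. Extending work of L.~Carleson \cite{Carleson}, B.~A.~Taylor and D.~L.~Williams \cite{TW} and W.~P.~Novinger \cite{Novinger} constructed them for all Beurling--Carleson sets of measure zero. The shortest construction we know of is \cite[Lemma 7.11]{HKZ}; see also \cite[Lemma 2.1]{LM}. It takes a Whitney decomposition of the complement of the set, forms a weighted series of simple fractions, bounds its real part from below, and estimates the derivatives of the series and of its exponential. Interior zeros then require a second construction with estimates of its own, usually a Blaschke product; compare \cite{Caughran} and, for zeros above a Cantor set, \cite{KM}.

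From the construction in \cite{HKZ} we borrow the poles just outside the domain and the slowly growing weight, here $k$. For a single boundary point, products $\prod_k z/(z+a_k)$ are a classical source of flat functions in the theory of quasi-analytic classes. Our contribution is to take such a product over all scales of the set. This removes the Whitney decomposition, the differentiation of a series and its exponential, and the separate treatment of the zeros. The analytic part of the proof uses only the convergence test for infinite products, the existence of holomorphic logarithms and Cauchy's inequality.

Section \ref{sec:set} proves part (i) of Lemma \ref{lem:main} and Section \ref{sec:functions} proves part (ii). Section \ref{sec:applications}, which is not needed for the proof, contains applications.

\section{Construction and properties of the set $E_s$}\label{sec:set}

For $k\ge0$ put
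\[
\ell_k=\begin{cases}2^{-k/s}&\text{if }0<s<1,\\ 2^{-k-k^{2/3}}&\text{if }s=1.\end{cases}
\]
In both cases $\ell_0=1$, $\ell_{k+1}<\ell_k/2$, and
\begin{equation}\label{eq:lengths}
S:=\sum_{k\ge1}k\,2^k\ell_k<\infty,\qquad \ell_k\ge4^{-k/s}.
\end{equation}
Let $\E_0=\{[0,1]\}$. We obtain $\E_{k+1}$ from $\E_k$ by replacing each interval with its two \emph{children}, the closed subintervals of length $\ell_{k+1}$ at its ends. Thus $\E_k$ consists of $2^k$ disjoint intervals of length $\ell_k$. The Cantor set
\[
E_s=\bigcap_{k\ge0}\ \bigcup_{I\in\E_k}I
\]
is compact and contains the endpoints of all these intervals. It is nowhere dense because $\ell_k\to0$.

Its size is found by the classical comparison of an interval with its children, cf.\ \cite[Theorem 1.15]{Falconer}, which we arrange so as to cover both cases at once.

\begin{lemma}\label{lem:set}
If $s<1$ then $\h^s(E_s)=1$. Moreover $\dim_\h E_1=1$.
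\end{lemma}

\begin{proof}
We claim that for $0<\sigma<1$ and $j\ge0$,
\begin{equation}\label{eq:claim}
(\ell_{k+1}/\ell_k)^\sigma\ge\tfrac12\ \text{ for all }k\ge j
\quad\Longrightarrow\quad \h^\sigma(E_s)\ge\ell_j^\sigma.
\end{equation}
For an interval $J$ write $\rho_J(I)=\abs{J\cap I}/\abs{I}$. If $I\in\E_k$, $k\ge j$, has children $I',I''$, then
\[
\tfrac12\bigl(\rho_J(I')^\sigma+\rho_J(I'')^\sigma\bigr)\le\rho_J(I)^\sigma.
\]
Indeed, if $J$ meets both children, it contains the gap between them. Then $\rho_J(I)\ge\frac12(\rho_J(I')+\rho_J(I''))$, and we use the concavity of $x^\sigma$. If $J$ misses one child, say $I''$, we use $\rho_J(I)\ge(\ell_{k+1}/\ell_k)\rho_J(I')$ and the hypothesis. Hence the mean of $\rho_J^\sigma$ over $\E_k$ is non-increasing for $k\ge j$, and so it is at most $(\abs{J}/\ell_j)^\sigma$.

Since $E_s$ is compact, it suffices to consider finite covers by open intervals $J$. Such a cover also covers all $I\in\E_k$ for some $k\ge j$. For these $I$ we have $\sum_J\rho_J(I)^\sigma\ge\sum_J\rho_J(I)\ge1$. Taking the mean over $\E_k$ gives $\sum_J\abs{J}^\sigma\ge\ell_j^\sigma$, which proves \eqref{eq:claim}.

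For $s<1$, take $\sigma=s$ and $j=0$ to get $\h^s(E_s)\ge1$. The covers $\E_k$ give the reverse inequality, as $2^k\ell_k^s=1$. For $s=1$ we have $\ell_{k+1}/\ell_k\to\frac12$, so \eqref{eq:claim} applies to every $\sigma<1$ with $j$ large.
\end{proof}

\section{Construction of the holomorphic functions}\label{sec:functions}

Let $K=-iE_s$ and $d(z)=\dist(z,K)$. Let $P_k\subset K$ consist of the $2^k$ points $-iy$, where $y$ is the left endpoint of an interval in $\E_k$. Every point of $K$ lies within distance $\ell_k$ of $P_k$. For $t\in\{0,1\}$ define
\begin{equation}\label{eq:product}
h_t=\prod_{k\ge1}\prod_{p\in P_k}b_{k,p},\qquad
b_{k,p}(z)=\frac{z-p-t\ell_k}{z-p+k\ell_k}=1-\frac{(k+t)\ell_k}{z-p+k\ell_k}.
\end{equation}

\subsection{Holomorphy}
All poles lie in the closed set $\Sigma=K+(-\infty,0]$. For $z\in\overline{\C_+}$ we have $\dist(z,\Sigma)=d(z)$.

\begin{lemma}\label{lem:holomorphy}
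The functions $h_0$ and $h_1$ are holomorphic on $\C\setminus\Sigma$. There $h_0$ has no zeros, and the zeros of $h_1$ are the points $p+\ell_k$ with $k\ge1$, $p\in P_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:lengths}, $\sum_{k,p}\abs{b_{k,p}(z)-1}$ is dominated term by term by a series with sum $2S/\dist(z,\Sigma)$. So the product converges locally uniformly on $\C\setminus\Sigma$ and vanishes exactly where one of its factors does.
\end{proof}

\subsection{$C^\infty$-extension}
The following estimate is the only one we need.

\begin{lemma}\label{lem:estimate}
Let $z\in\overline{\C_+}$ with $0<d=d(z)\le\frac12$, and define $n\ge0$ by $\ell_{n+1}<d\le\ell_n$. Then
\[
\abs{h_t(w)}\le e^{4S}\,\frac{8^n}{n!}\qquad\text{whenever }\abs{w-z}\le d^2.
\]
\end{lemma}

\begin{proof}
Let $D(z)=z-p+k\ell_k$ be the denominator of $b_{k,p}$. Since $\Re(z-p)\ge0$ and $0\le t\le k$, we have $\abs{b_{k,p}(z)}\le1$ and $\abs{D(z)}\ge\max(d,k\ell_k)$. Since $\abs{w-z}\le d/2$, it follows that $\abs{D(w)}\ge\frac12\max(d,k\ell_k)$. Hence \emph{every} factor satisfies
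\begin{equation}\label{eq:all}
\abs{b_{k,p}(w)}\le\abs{b_{k,p}(z)}+\frac{(k+t)\ell_k\abs{w-z}}{\abs{D(z)}\abs{D(w)}}\le1+4k\ell_k\le e^{4k\ell_k}.
\end{equation}
For each $k=1,\dots,n$ choose \emph{one} $p\in P_k$ with $\abs{z-p}\le d+\ell_k$. As $d\le\ell_k$, the corresponding factor satisfies
\begin{equation}\label{eq:few}
\abs{b_{k,p}(w)}\le\frac{d^2+(d+\ell_k)+\ell_k}{k\ell_k/2}\le\frac8k.
\end{equation}
Use \eqref{eq:few} for these $n$ factors and \eqref{eq:all} for all the others.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Part (i) was proved in Section \ref{sec:set}. For part (ii), let $z,d,n$ be as in Lemma \ref{lem:estimate}. The closed disc of radius $d^2$ about $z$ misses $\Sigma$, and $d>\ell_{n+1}\ge4^{-(n+1)/s}$. For all integers $m,N\ge0$, Cauchy's inequality therefore gives
\begin{equation}\label{eq:flat}
\frac{\abs{h_t^{(m)}(z)}}{d^N}\le m!\,e^{4S}\,4^{(2m+N)(n+1)/s}\,\frac{8^n}{n!}.
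\end{equation}
As $d\to0$ we have $n\to\infty$, and the right-hand side tends to $0$. Hence every $h_t^{(m)}$, extended by zero to $K$, is continuous on $\overline{\C_+}$ and has derivative zero at the points of $K$. Near all other points of $\overline{\C_+}$ it is holomorphic. So $h_t$ is $C^\infty$ on $\overline{\C_+}$ and vanishes to infinite order on $K$.

Since $h_0$ has no zeros in the simply connected domain $\C_+$, it can be written there as $e^{-F}$ with $F$ holomorphic. Put $G=h_1$. Then $f=h_0$ and $g=h_1h_0$ are $C^\infty$ on $\overline{\C_+}$ and vanish to infinite order on $K$. Finally, given $\zeta\in K$, choose $p_k\in P_k$ with $\abs{p_k-\zeta}\le\ell_k$. The points $z_k=p_k+\ell_k\in\C_+$ are zeros of $g$, and $z_k\to\zeta$.
\end{proof}

\section{Applications}\label{sec:applications}

The three examples below are due to Hirsch \cite{Hirsch}, up to the choice of exponent in the first. We check that the functions just constructed still yield them. We do not revisit his computations of the frequency function, which use his particular formulas.

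Let $Q\ge2$ be an integer and let $Z$ be the zero set of $g$ in $\C_+$. The points $p+\ell_k$ are pairwise distinct, so all these zeros are simple. The set $Z$ is countable and $\overline Z=Z\cup K$. Thus $\h^s(\overline Z)=1$ for $s<1$, and $\dim_\h\overline Z=1$ for $s=1$.

\subsection{Minimal surfaces}
Complex subvarieties of an open subset of $\C^2$ define locally area minimizing currents \cite[5.4.19]{Federer}.

\begin{example}
The variety $\{(z,v)\in\C_+\times\C\colon v^Q=g(z)^{Q+1}\}$ is locally area minimizing. It has a cusp at each point of $Z\times\{0\}$ and is smooth elsewhere. So the closure of its singular set is $\overline Z\times\{0\}$.
\end{example}

\subsection{Dirichlet minimizing $Q$-valued functions}
An irreducible complex variety of finite mass that projects $Q:1$ onto a disc is the graph of a Dirichlet minimizing $Q$-valued function; see \cite[Theorem 2.20]{Almgren} and \cite[Theorem 0.1]{Spadaro}.

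\begin{example}
The function $u(z)=\sum_{v^Q=g(z)}\llbracket v\rrbracket$ is Dirichlet minimizing on every disc compactly contained in $\C_+$, and its singular set is $Z$. Its trace on $i\R$ is $\sum_{l=1}^{Q}\llbracket e^{2\pi il/Q}v_0\rrbracket$, where $v_0$ is a $C^\infty$ function that vanishes to infinite order on $K$.

To see the last claim, let $v_0$ be a continuous $Q$-th root of $g$ on each component of $i\R\setminus K$, and zero on $K$. For $z\in i\R$ the disc in Lemma \ref{lem:estimate} contains no zero of $g$, because $\abs{z-p-\ell_k}\ge d$. So $v_0$ extends holomorphically to that disc, with modulus at most $(e^{4S}8^n/n!)^{2/Q}$. We conclude as in \eqref{eq:flat}.
\end{example}

\subsection{Unique continuation}

\begin{example}
The function $\Re f$ is harmonic and non-constant in $\C_+$, is smooth up to the boundary, and vanishes to infinite order at every point of $K$.
\end{example}

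\begin{remark}
The proof is not tied to Cantor sets. Let $E\subset\R$ be compact and non-empty, put $\delta(x)=\dist(x,E)$, and assume Carleson's condition $\int_{\{\delta<1\}}\log(1/\delta)\,dx<\infty$. Take $\ell_k=2^{-k}$, and let $P_k$ be a maximal $\ell_k$-separated subset of $K=-iE$. Then
\[
\sum_{k\ge1}\ell_k\,\#P_k\le\sum_{k\ge1}\abs{\{\delta<2^{-k}\}}\le\int_{\{\delta<1\}}\log_2(1/\delta)\,dx<\infty.
\]
So there are weights $1\le\lambda_k\to\infty$ with $S:=\sum_k\lambda_k\ell_k\,\#P_k<\infty$. Replace the weight $k$ in \eqref{eq:product} by $\lambda_k$. Section \ref{sec:functions} goes through with $\prod_{k\le n}(8/\lambda_k)$ in place of $8^n/n!$, since this product also decays faster than every geometric sequence. Hence Lemma \ref{lem:main}(ii) holds for $E$. In particular we recover, on the half plane, the flat functions of \cite{TW, Novinger}.
\end{remark}

\begin{thebibliography}{99}

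\bibitem{Almgren}
F.~J. Almgren, Jr., \emph{Almgren's big regularity paper}, World Scientific Monograph Series in Mathematics 1, World Scientific, 2000.

\bibitem{Carleson}
L.~Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. \textbf{87} (1952), 325--345.

\bibitem{Caughran}
J.~G. Caughran, \emph{Zeros of analytic functions with infinitely differentiable boundary values}, Proc. Amer. Math. Soc. \textbf{24} (1970), 700--704.

\bibitem{Falconer}
K.~J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1985.

\bibitem{Federer}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{HKZ}
H.~Hedenmalm, B.~Korenblum and K.~Zhu, \emph{Theory of Bergman spaces}, Graduate Texts in Mathematics 199, Springer, 2000.

\bibitem{Hirsch}
J.~Hirsch, \emph{Examples of holomorphic functions vanishing to infinite order at the boundary}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4249--4271; arXiv:1509.03749.

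\bibitem{KM}
K.~Kellay and J.~Mashreghi, \emph{On zero sets in the Dirichlet space}, arXiv:1102.5596.

\bibitem{LM}
A.~Limani and B.~Malman, \emph{Constructions of some families of smooth Cauchy transforms}, arXiv:2111.14112.

\bibitem{Novinger}
W.~P. Novinger, \emph{Holomorphic functions with infinitely differentiable boundary values}, Illinois J. Math. \textbf{15} (1971), 80--90.

\bibitem{Spadaro}
E.~N. Spadaro, \emph{Complex varieties and higher integrability of Dir-minimizing $Q$-valued functions}, Manuscripta Math. \textbf{132} (2010), 415--429.

\bibitem{TW}
B.~A. Taylor and D.~L. Williams, \emph{Ideals in rings of analytic functions with smooth boundary values}, Canad. J. Math. \textbf{22} (1970), 1266--1283.

\end{thebibliography}

\end{document}
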